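\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\sE{\mathcal{E}}
\newcommand\sG{\mathcal{G}}
\newcommand\sR{\mathcal{R}}
\newcommand\sU{\mathcal{U}}
\newcommand\kbar{{\overline{k}}}
\newcommand\Tbar{{\overline{T}}}
\newcommand\Zhat{{\widehat{\ZZ}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Sel{Sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large Density of rational points on del Pezzo surfaces of degree one with an involution}\\
\bigskip

\begin{minipage}{5in}
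\it Let $S$ be a del Pezzo surface of degree one over a number field $k$ that has an involution other than the Bertini involution. We prove that $S(k)$ is Zariski dense, and even not thin, if a single anticanonical curve that is not preserved by the involution has infinitely many rational points. Over $\QQ$, the fibers of positive rank then satisfy weak approximation away from $2$, which proves a conjecture of Mazur for these surfaces. Combined with recent work on Selmer groups, this gives density, with no point assumed, for $100\%$ of the diagonal surfaces $y^2=x^3+Az^6+Bw^6$ and for $100\%$ of the quadratic twists of every non-isotrivial $S$ over $\QQ$.
\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Our point of departure is a result of Desjardins and Winter \cite{DW}.

\begin{theorem}\label{DW}
Let $S$ be a del Pezzo surface of degree one over a number field $k$, given in $\PP(2,3,1,1)$ by $y^2=x^3+Az^6+Cz^3w^3+Bw^6$. If for some $t\in k^*$ the curve $y^2=x^3+At^6+Ct^3+B$ is an elliptic curve of positive rank, then $S(k)$ is Zariski dense in $S$.
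\end{theorem}

This has the same shape as the theorem of van Luijk \cite{vL} that on a surface with two elliptic fibrations, one rational point outside an explicit closed subset forces Zariski density. Every del Pezzo surface of degree one over a number field is expected to have a dense set of rational points. When the Picard rank is one, however, there is little to start from: the anticanonical pencil gives just one elliptic fibration, and that fibration has no nonzero section.

Koll\'ar and Mella \cite{KM} settled the surfaces with a conic bundle, and unirational examples of Picard rank one were found recently in \cite{CLOP}. Salgado and van Luijk \cite{SvL} gave a criterion for arbitrary surfaces, which in general asks for infinitely many points on an auxiliary curve of genus one. Nijgh \cite{Nijgh} extended the construction behind Theorem \ref{DW} to fibrations that are pulled back along a cubic polynomial, and Demeio, Streeter, and Winter \cite{DSW} proved the Hilbert property for that family, in both cases given a suitable initial point. Without an initial point, the general results on the diagonal surfaces $y^2=x^3+Az^6+Bw^6$, due to V\'arilly-Alvarado \cite{VA}, Desjardins \cite{Des}, and Diao \cite{Diao}, assume the parity conjecture or the finiteness of Tate--Shafarevich groups.

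We go beyond this in three ways. First, we prove the analogue of Theorem \ref{DW}, together with the Hilbert property, for all surfaces with an extra involution. These depend on five of the eight moduli. Second, we determine how the fibers of positive rank are distributed, in the real and the $p$-adic topologies. Third, we remove the initial point for almost all diagonal surfaces, and for almost all quadratic twists in the non-isotrivial case. We do not prove density for every diagonal surface, and the general del Pezzo surface of degree one remains out of reach.

The quotient of $S$ by the involution is birational to a cubic surface. The curves we use are preimages of rational curves with a triple point on that quotient, of the kind used by Manin \cite[\S 29]{Manin} on del Pezzo surfaces of degree two. The main new step is to let the triple point tend to the origin of its fiber. In that limit the group law of the curve becomes addition in the coordinate $t$ on the base. This also works for the curves of \cite{DW,Nijgh}, so we treat both families together. As in \cite{vL}, torsion is controlled by Merel's Theorem. The argument with cosets in Section \ref{thin} is due to Corvaja and Zannier \cite{CZ}; see also \cite{Demeio}.

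\section{Setting and main theorems}\label{settings}

Let $k$ be a number field with algebraic closure $\kbar$. A del Pezzo surface of degree one over $k$ is a smooth surface
$$
S\colon\quad y^2=x^3+f(z,w)\,x+g(z,w)
$$
in $\PP(2,3,1,1)$, with $f$ and $g$ forms of degree $4$ and $6$. Blowing up the point $z=w=0$ gives an elliptic surface $\pi\colon \sE\to\PP^1$, whose zero section is the exceptional curve. We set $t=z/w$ and write $f(t)$ and $g(t)$ for $f(t,1)$ and $g(t,1)$. The fiber above $t$ is denoted by $E_t$. All fibers are irreducible, so the singular ones have type $I_1$ or $II$. We call $S$ {\em non-isotrivial} if the $j$-invariant of $E_t$ is not constant.

\begin{definition}
Let $e\in\{2,3\}$. We say that $S$ has type $e$ if $f(t)=F(\varphi(t))$ and $g(t)=G(\varphi(t))$ for polynomials $F,G$ over $k$, where $\varphi(t)=t^2$ if $e=2$, and $\varphi(t)=t^3+ct$ with $c\in k$ if $e=3$. In that case we set
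$$
T=\{t\in k^* \,:\, E_t(k) \text{ is infinite}\}.
$$
\end{definition}

The automorphisms of $S$ over $k$ are the elements of ${\rm GL}_2(k)$ that preserve $f$ and $g$, acting on $(z,w)$, and $-1$ is the Bertini involution. Every other involution is conjugate to $(z,w)\mapsto(-z,w)$. Hence $S$ has type $2$ in suitable coordinates if and only if it has an involution other than the Bertini involution. The surfaces of type $3$ are those of \cite{Nijgh,DSW}. The diagonal surfaces
$$
S_{A,B}\colon\quad y^2=x^3+Az^6+Bw^6 \qquad (AB\neq 0)
$$
have both types.

Recall that a subset of $S(k)$ is {\em thin} if it is contained in the union of a proper closed subset and finitely many sets $\rho(Y(k))$, with $Y$ a geometrically integral surface and $\rho\colon Y\to S$ dominant of degree at least $2$. The surface has the {\em Hilbert property} if $S(k)$ is not thin.

\begin{theorem}\label{mainone}
For a surface $S$ of type $2$ or $3$, the following are equivalent.
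\begin{enumerate}
\item The set $T$ is not empty.
\item The set $S(k)$ is Zariski dense in $S$.
\item The surface $S$ has the Hilbert property.
\end{enumerate}
\end{theorem}

By Merel's Theorem this can be put in the form of \cite{vL}. Given $d$, let $Z$ be the union of $E_0$, $E_\infty$, the singular fibers, and the curves of torsion points of order at most Merel's bound for degree $d$. Then over any extension of $k$ of degree at most $d$ over $\QQ$, one point outside $Z$ implies the Hilbert property.

The next theorem describes the closure $\Tbar$ of $T$ in $\prod_v\PP^1(k_v)$, where $v$ runs over all places of $k$.

\begin{theorem}\label{maintwo}
If $S$ has type $e$, then $\Tbar$ is stable under multiplication by all integers congruent to $1$ modulo $e$. If $e=2$, then it is stable under multiplication by all quotients of odd integers. If $S$ is diagonal, then it is stable under multiplication by $\QQ^*$.
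\end{theorem}

\begin{corollary}\label{mazur}
Let $S$ be a surface of type $2$ over $\QQ$ for which $T$ is not empty. Then $T$ is dense in $\PP^1(\RR)\times\prod_{p\neq 2}\PP^1(\QQ_p)$. If $S$ is diagonal, then $T$ is dense in $\prod_v\PP^1(\QQ_v)$ and $S(\QQ)$ is dense in $S(\RR)$.
\end{corollary}

Mazur \cite[Conjecture 4]{Mazur} conjectured that in a family of elliptic curves over the $t$-line, the set of $t\in\QQ$ for which the rank is positive is either finite or dense in $\RR$; see \cite{Rohrlich,KW,Munshi} for known cases. Corollary \ref{mazur} proves this for all surfaces of type $2$.

The last two theorems assume no rational point. For $d\in\QQ^*$, let $S^{(d)}$ be the quadratic twist $y^2=x^3+d^2fx+d^3g$, which has the same type as $S$. The Bertini involution acts by $-1$ on the orthogonal complement of the canonical class, so $S^{(d)}$ has Picard rank one for all $d$ outside finitely many square classes.

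\begin{theorem}\label{mainthree}
Let $S$ be a non-isotrivial surface of type $2$ or $3$ over $\QQ$. Then the set of integers $d$ for which $S^{(d)}$ has the Hilbert property has density one.
\end{theorem}

\begin{theorem}\label{mainfour}
The set of pairs $(A,B)\in\ZZ^2$ for which $S_{A,B}$ has the Hilbert property over $\QQ$ has density one, when pairs are ordered by $\max(|A|,|B|)$. Moreover, for each fixed integer $A\neq0$, the set of such $B$ has density one in $\ZZ$.
\end{theorem}

\begin{remark}
Theorems \ref{mainone} and \ref{maintwo} and Corollary \ref{mazur} use only classical results. Theorems \ref{mainthree} and \ref{mainfour} depend on the converse theorem of \cite{OA}, and Theorem \ref{mainthree} also on a theorem of Smith \cite{Smith}. Both are cited from preprints and are stated in Section \ref{twists}. Without them one still gets positive proportions, by applying Theorem \ref{mainone} to the fiber $E_1$. By Kriz and Li \cite{KL}, for each $A$ the surface $S_{A,B}$ has the Hilbert property for a positive proportion of all $B$. By Bhargava and Skinner \cite{BS}, so does a positive proportion of the surfaces of type $2$ for which $F$ and $G$ have integer coefficients bounded by $H^2$ and $H^3$, as $H\to\infty$.
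\end{remark}

\section{Explicit curves}\label{curves}

In this section $S$ has type $e$. We use Merel's Theorem \cite{merel} in the following form: there is a positive integer that kills the torsion subgroup of every elliptic curve over $k$.

\begin{lemma}\label{infinity}
The fiber $E_\infty$ is smooth.
\end{lemma}
\begin{proof}
With $r=1/t$, the surface is given near $E_\infty$ by $y^2=x^3+f(1,r)x+g(1,r)$. For $e=2$ this equation is even in $r$, so a singular point of the fiber $r=0$ would be singular on $S$. For $e=3$ we have $f(1,r)=O(r)$ and $g(1,r)=g(1,0)+O(r^2)$. As $S$ is not singular at $x=y=r=0$, we get $g(1,0)\neq0$.
\end{proof}

\begin{definition}
A balanced curve is a smooth projective curve $\Gamma$ of genus one with a morphism $\iota\colon\Gamma\to\sE$, such that $\iota(\Gamma)$ is disjoint from the zero section, the map $\tau=\pi\circ\iota$ is not constant, and for all but finitely many $t\in\kbar$ the points $\iota(R)$ with $\tau(R)=t$ add up to zero in $E_t$.
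\end{definition}

Fix $t_0\in k^*$. Let $O$ be the origin of the fiber $E=E_{t_0}$, which may be singular.

\begin{proposition}\label{family}
There exist an open neighborhood $U$ of $O$ in the smooth locus of $E$ and an elliptic curve $\sG\to U$ with a section $P$, such that the fibers $\Gamma_Q$ of $\sG$ above the points $Q\neq O$ form a family of balanced curves $(\Gamma_Q,\iota_Q)$. All of this is defined over $k$, and the following hold.
\begin{enumerate}
\item For each $t_1\in\kbar$, the map $\pi\circ\iota_Q$ is unramified above $t_1$ for all but finitely many $Q$. The same holds for $t_1=\infty$, except for at most two values of $t_0$.
\item For each $n\in\ZZ$, the map $\psi_n\colon Q\mapsto\iota_Q(nP(Q))$ extends to a morphism $U\to\sE$ that sends $O$ to the origin of the fiber above $(1+en)t_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x_0,y_0$ be the coordinate functions on $E$, and let $\OO$ be the local ring of $E$ at $O$. It has uniformizer $\eps=x_0/y_0$. The sign $\equiv$ denotes congruence modulo $\eps$ of polynomials over $\OO$, unless another modulus is given. We have $\eps^2x_0\equiv\eps^3y_0\equiv1$. Write
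$$
F(\varphi(t_0)+\eta)=a_0+a_1\eta+a_2\eta^2,\qquad G(\varphi(t_0)+\eta)=b_0+b_1\eta+b_2\eta^2+b_3\eta^3.
$$
By Lemma \ref{infinity}, the polynomial $X^3+a_2X+b_3$ is separable if $e=2$, while $a_2=b_3=0$ and $b_2\neq0$ if $e=3$. If we put
\begin{equation}\label{line}
x=x_0+\lambda,\qquad \varphi(t)=\varphi(t_0)+u\lambda,
\end{equation}
then the equation of $S$ becomes
\begin{equation}\label{expand}
y^2=y_0^2+c_1\lambda+c_2\lambda^2+c_3\lambda^3,
\end{equation}
with
$$
c_1=3x_0^2+a_0+(a_1x_0+b_1)u,\qquad c_2=3x_0+a_1u+(a_2x_0+b_2)u^2,\qquad c_3=1+a_2u^2+b_3u^3.
$$
Define polynomials in $u$ by
$$
y_1=\frac{c_1}{2y_0}=\alpha+\beta u,\qquad y_2=\frac{c_2-y_1^2}{2y_0}.
$$
Then $\eps\alpha\equiv\frac32$ and $\beta\in\eps\OO$.

\smallskip
{\em The curves for $e=2$.} Set $N=c_3-2y_1y_2$. We define $\sG$ in $\PP(1,1,2)$ by the quartic equation
\begin{equation}\label{quartic}
s^2=t_0^2y_2^2+uN,
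\end{equation}
and we define $\iota$ by
$$
t=s/y_2,\qquad x=x_0+\lambda,\qquad y=y_0+y_1\lambda+y_2\lambda^2,\qquad\text{with }\lambda=N/y_2^2.
$$
Equation \eqref{quartic} gives \eqref{line}. Equation \eqref{expand} holds because $y^2=y_0^2+c_1\lambda+c_2\lambda^2+(2y_1y_2+y_2^2\lambda)\lambda^3$. With $X=-1/(2u)$ we find
\begin{equation}\label{limit}
\begin{aligned}
y_2/\eps&\equiv\tfrac38+\tfrac12a_2u^2=\tfrac12u^2(3X^2+a_2),\\
N&\equiv-\tfrac18-\tfrac12a_2u^2+b_3u^3=u^3(X^3+a_2X+b_3).
\end{aligned}
\end{equation}
We regard $y_2$ and $uN$ as binary forms of degree $2$ and $4$. By \eqref{limit}, the reduction of $uN$ is separable and has no zero in common with that of $y_2/\eps$. Hence $\sG$ is a smooth family of curves of genus one over a neighborhood $U$ of $O$, and we may assume that $y_2$ and $uN$ have no common zero for $Q\in U\setminus\{O\}$. On $\Gamma_Q$ the functions $t$ and $x$ have poles only where $y_2$ vanishes, and there $s\neq0$. So $t$ has degree $4$, and $x/t^2$ is regular at the poles of $t$. This shows that $\iota_Q(\Gamma_Q)$ misses the zero section.

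The points of $\Gamma_Q$ above $t_1\in\kbar$ correspond to the zeros of the quartic form $(t_0^2-t_1^2)y_2^2+uN$. This form is separable modulo $\eps$, which proves (1) for finite $t_1$. For general $t_1$ the four points have distinct $x$-coordinates, by \eqref{line}. Since $u\lambda=t_1^2-t_0^2$ is the same for all four, their images lie on one parabola $y=p(x)$, whose leading coefficient is $y_2(0)\neq0$. The function $y-p(x)$ on $E_{t_1}$ has a pole of order $4$ at the origin and no other poles, so the four points add up to zero. Thus $\Gamma_Q$ is balanced.

Above $\infty$ the map is unramified if the form $y_2$ is separable. The discriminant of $c_2-y_1^2$ is
$$
\big(a_1^2-4a_1\alpha\beta+12x_0\beta^2\big)-4(3x_0-\alpha^2)(a_2x_0+b_2).
$$
The first term lies in $\OO$, and $3x_0-\alpha^2$ has a pole at $O$. So the discriminant is nonzero unless $a_2=b_2=0$. If $a_2=0$, then $G$ has degree $3$, and $b_2=\frac12G''(t_0^2)$ vanishes for at most two values of $t_0$. This completes the proof of (1).

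\smallskip
{\em The curves for $e=3$.} Here $c_3=1$, so \eqref{expand} holds for $y=y_0+y_1\lambda$ and $\lambda=y_1^2-c_2$. With this $\lambda$, the equations \eqref{line} define a plane cubic in $(u,t)$ and a map $\iota$. We define $\sG$ to be its projective model in the coordinates $v=\eps u$ and $s=\eps t$, that is,
$$
s^3+c\eps^2s=\eps^3\varphi(t_0)+v\cdot\eps^2\lambda,\qquad\text{where }\ \eps^2\lambda\equiv-\tfrac34-b_2v^2.
$$
The reduction $s^3=-v(\frac34+b_2v^2)$ is smooth. After shrinking $U$, the function $t$ on $\Gamma_Q$ has three simple poles, at the points at infinity, and $x$ has poles only there, of order at most $2$. So $\iota_Q(\Gamma_Q)$ misses the zero section and there is no ramification above $\infty$. The points above $t_1\in\kbar$ correspond to the roots of a cubic in $v$ that is separable modulo $\eps$. This proves (1). For general $t_1$ their images are three distinct points on the line $y=y_0+\alpha(x-x_0)+\beta(\varphi(t_1)-\varphi(t_0))$, so $\Gamma_Q$ is balanced.

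\smallskip
{\em The section.} Let $o\in\Gamma_O$ be the point $u=s=0$ if $e=2$, and the point $v=s=0$ if $e=3$. In both cases $s$ is a local parameter of $\Gamma_O$ at $o$. Near $o$ on $\sG$ we have
\begin{equation}\label{near}
t=\frac{s}{\eps\kappa},\qquad x=\frac{\xi}{\eps^2},
\end{equation}
where $\kappa$ and $\xi$ are units. Indeed, for $e=2$ we have $\kappa=y_2/\eps$, and \eqref{limit} gives $\kappa(o)=\frac38$ and $\xi(o)=1-\frac18\cdot\frac{64}9=\frac19$. For $e=3$ we have $\kappa=1$ and $\xi(o)=\frac14$.

Let $r_1=t_0,r_2,\ldots,r_e$ be the roots of $\varphi(t)=\varphi(t_0)$, whose sum is zero. Over $\kbar$, let $R_j$ be the section of $\sG$ given by $u=0$ and $t=r_j$. It passes through $o$ and satisfies $s(R_j)\equiv\kappa(o)r_j\eps$ modulo $\eps^2$. We take $R_1$ as the origin of $\sG$ and set $P=-(R_1+\cdots+R_e)$, which is defined over $k$. The sections through $o$ lie in the formal group of $\sG$, with parameter $\theta=s-s(R_1)$, and on them $\theta$ is additive modulo $\eps^2$. Therefore
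$$
\theta(nP)\equiv-n\kappa(o)\eps\sum_j(r_j-t_0)=en\,\kappa(o)t_0\eps,\qquad\text{so}\qquad s(nP)\equiv(1+en)\kappa(o)t_0\eps \pmod{\eps^2}.
$$
By \eqref{near}, the function $t\circ\psi_n$ is regular at $O$ with value $(1+en)t_0$, while $x\circ\psi_n$ has a pole there. This proves (2).
\end{proof}

\begin{lemma}\label{nontorsion}
Let $n$ be an integer. For all but finitely many $Q\in U(k)$ we have $\pi(\psi_n(Q))\in T$.
\end{lemma}
\begin{proof}
As $\pi(\psi_n(O))=(1+en)t_0$ is neither $0$ nor $\infty$, we have $\pi(\psi_n(Q))\in k^*$ for almost all $Q$. A singular fiber over $k$ is a rational curve with a smooth rational point, so it has infinitely many rational points. By Merel's Theorem it therefore suffices to show, for each $m\geq1$, that $\psi_n(Q)$ is an $m$-torsion point of a smooth fiber for only finitely many $Q$. Otherwise $\psi_n$ would map a neighborhood of $O$ into the kernel of multiplication by $m$ on the smooth locus of $\pi$. This kernel is \'etale and separated over $\PP^1$, so the zero section is open and closed in it. Since $\psi_n(O)$ lies on the zero section, so would all $\psi_n(Q)$. This contradicts the fact that the curves $\Gamma_Q$ are balanced.
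\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
Take $t_0\in T$ and a finite set $V$ of places of $k$. There is a sequence of distinct points $Q_i\in E(k)$ that tends to $O$ in $\prod_{v\in V}E(k_v)$. If $E$ is smooth, this holds because $E(k)$ is an infinite subgroup of that compact group. If $E$ is singular, it follows from weak approximation on its normalization. By Proposition \ref{family} and Lemma \ref{nontorsion}, the numbers $\pi(\psi_n(Q_i))$ lie in $T$ for large $i$ and tend to $(1+en)t_0$ at all places in $V$. Hence $(1+en)T\subset\Tbar$, and by continuity $(1+en)\Tbar\subset\Tbar$.

Interchanging $z$ and $w$ replaces $t$ by $1/t$ and preserves the class of surfaces of type $2$. So for $e=2$ the set $\Tbar$ is also stable under division by odd integers. The same substitution preserves the class of diagonal surfaces. These have type $3$ as well, so for them $\Tbar$ is also stable under multiplication and division by $-2$.
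\end{proof}

\begin{proof}[Proof of Corollary \ref{mazur}]
The statements about $T$ follow from Theorem \ref{maintwo} and weak approximation on $\QQ$. If $S$ is diagonal, then $E_t(\RR)$ is a circle for every smooth real fiber, so $E_t(\QQ)$ is dense in it for $t\in T$. As $T$ is dense in $\RR$, the closure of $\sE(\QQ)$ contains all smooth real fibers, and hence all of $\sE(\RR)$.
\end{proof}

\begin{lemma}\label{goodcurve}
Suppose $T$ is not empty and let $\Sigma\subset\PP^1(\kbar)$ be finite. Then there is a balanced curve $\Gamma$ over $k$ that is unramified above $\Sigma$ and for which $\Gamma(k)$ is infinite.
\end{lemma}
\begin{proof}
By Theorem \ref{maintwo} the set $\Tbar$ is infinite, so $T$ is infinite. Choose $t_0\in T$ different from the exceptional values in Proposition \ref{family}(1). By part (2) of that proposition the sections $nP$ are pairwise distinct. By Merel's Theorem the point $P(Q)$ then has infinite order for all but finitely many $Q$ in the infinite set $U(k)$. So almost every $\Gamma_Q$ with $Q\in U(k)$ will do.
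\end{proof}

\section{Thin sets}\label{thin}

Set $K=\kbar(t)$ and let $\sE_K$ be the generic fiber of $\sE_\kbar$. We need the following facts about the height pairing \cite{Shioda}. The lattice $\sE_K(K)$ is the root lattice $E_8$. Suppose that $L$ is the function field of a cover of $\PP^1_\kbar$ of degree $\delta$ that is unramified above the singular fibers. Then the pull-back of $\sE$ has irreducible fibers, so a nonzero point $R\in\sE_K(L)$ has height
\begin{equation}\label{height}
h_L(R)=2\delta+2(R\cdot O)\geq2\delta,
\end{equation}
where $(R\cdot O)$ is the intersection number with the zero section. For $D\in\sE_K(K)$ we have $h_L(D)=\delta h_K(D)$ and $\langle R,D\rangle_L=\langle{\rm Tr}_{L/K}R,D\rangle_K$.

\begin{lemma}\label{isogeny}
Every elliptic curve that is isogenous to $\sE_K$ over $K$ is isomorphic to $\sE_K$. No endomorphism of $\sE_K$ has degree $2$.
\end{lemma}
\begin{proof}
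Suppose first that $\pi$ has a fiber of type $I_1$, and that $\sE_K\to E'$ is an isogeny of prime degree $\ell$. By the theory of the Tate curve, each fiber of type $I_1$ becomes one of type $I_\ell$, and each fiber of type $II$ stays additive. So the minimal discriminant of $E'$ has larger degree than that of $\sE_K$. This is impossible, because in characteristic zero an isogeny induces an isomorphism between the Lie algebras of the N\'eron models. Hence every finite subgroup defined over $K$ is the kernel of multiplication by an integer, and both claims follow.

Otherwise there are six fibers of type $II$. Then $f=0$ and $g$ is separable, so the absolute Galois group of $K$ acts on the torsion of $\sE_K$ through the full unit group of the endomorphism ring $\ZZ[\zeta_3]$. Every finite subgroup defined over $K$ is therefore a $\ZZ[\zeta_3]$-module, and thus the kernel of an endomorphism. Finally, $\ZZ[\zeta_3]$ has no element of norm $2$.
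\end{proof}

\begin{lemma}\label{nolift}
Let $Y$ be a smooth projective surface over $\kbar$ and let $\rho\colon Y\to\sE_\kbar$ be a morphism of degree $m\geq2$, such that the generic fiber of $\pi\circ\rho$ is a geometrically integral curve of genus one. Let $\Sigma$ be a finite set outside which $\pi$ and $\pi\circ\rho$ are smooth. If $(\Gamma,\iota)$ is a balanced curve that is unramified above $\Sigma$, then $\iota$ does not factor through $\rho$.
\end{lemma}
\begin{proof}
Suppose it does. Let $L=\kbar(\Gamma)$ and $\delta=[L:K]$, and let $R\in\sE_K(L)$ be the point given by $\iota$. Since $\Gamma$ is balanced, we have $h_L(R)=2\delta$, and $R$ is orthogonal to $\sE_K(K)$.

By Lemma \ref{isogeny}, the generic fiber $Y_K$ is a torsor under $\sE_K$. It has a point over every completion of $K$: outside $\Sigma$ by Hensel's Lemma, and in $\Sigma$ because it has a point over $L$. The Tate--Shafarevich group of $\sE_K$ is the Brauer group of the rational surface $\sE_\kbar$ (see \cite[\S 4]{Groth}), so it is trivial. We may therefore identify $Y_K$ with $\sE_K$. Then $\rho$ is an endomorphism $\chi$ of degree $m$, followed by translation by some $D\in\sE_K(K)$. Lemma \ref{isogeny} gives $m\geq3$.

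By changing the identification we can change $D$ by any element of $\chi(\sE_K(K))$, which is a copy of $E_8$ with its form multiplied by $m$. As $E_8$ has covering radius $1$ (see \cite[Chapter 4]{CS}), we may assume $h_K(D)\leq m$. By assumption we have $R-D=\chi(R')$ for some $R'\in\sE_K(L)$, so
$$
h_L(R')=\frac{h_L(R)+h_L(D)}{m}=\frac{2+h_K(D)}{m}\,\delta.
$$
This number is positive and at most $\frac53\delta$, which contradicts \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainone}]
Clearly (3) implies (2). By Merel's Theorem the rational torsion points of the smooth fibers are not Zariski dense, so (2) implies (1). Assume (1), and suppose that $\sE(k)$ is contained in the union of a proper closed subset $Z$ and finitely many sets $\rho_i(Y_i(k))$. We may take the $Y_i$ to be smooth, projective, and geometrically integral, with $\deg\rho_i\geq2$. Let $Y_i\to C_i\to\PP^1$ be the Stein factorization of $\pi\circ\rho_i$. We say that $Y_i$ is of the first kind if $C_i\to\PP^1$ has degree at least $2$. Otherwise it is of the second or third kind, according as its generic fiber has genus at least $2$ or genus $1$.

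Choose a finite set $\Sigma\subset\PP^1(\kbar)$ that contains the branch points of all $C_i\to\PP^1$, such that for $t\notin\Sigma$ the fiber $E_t$ is smooth and not contained in $Z$, and the fibers of all $Y_i$ above $t$ are smooth and finite over $E_t$. Let $(\Gamma,\iota)$ be as in Lemma \ref{goodcurve} and set $\tau=\pi\circ\iota$.

If $Y_i$ is of the first kind, then $C_i\to\PP^1$ ramifies above some point, and $\tau$ does not ramify there. So every geometric component of the normalization of $\Gamma\times_{\PP^1}C_i$ is ramified over $\Gamma$, and has genus at least $2$. By Faltings' Theorem \cite{faltings}, the point $\tau(R)$ lifts to $C_i(k)$ for only finitely many $R\in\Gamma(k)$. The generic point of $\Gamma$ has positive height by \eqref{height}, so by Merel's Theorem $\iota(R)$ is a torsion point for only finitely many $R\in\Gamma(k)$.

Let $R\in\Gamma(k)$ be any other point with $t=\tau(R)\notin\Sigma$. Then $E_t(k)$ is infinite, and none of its points lifts to a cover of the first kind. By Faltings' Theorem only finitely many of them lie in $Z$ or lift to a cover of the second kind. The points that lift to a given cover of the third kind form either the empty set or a coset of a subgroup of finite index. The complement of finitely many such cosets is empty or infinite, so here it is empty. In particular, $\iota(R)$ lifts to a cover of the third kind.

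It follows that for some $Y_i$ of the third kind, a component of $\Gamma\times_\sE Y_i$ that dominates $\Gamma$ has infinitely many rational points. Its normalization $\Gamma'$ has genus one by Faltings' Theorem, so $\Gamma'\to\Gamma$ is \'etale. Then $\Gamma'$ is a balanced curve that is unramified above $\Sigma$ and lifts to $Y_i$. This contradicts Lemma \ref{nolift}.
\end{proof}

\section{Twists}\label{twists}

We now take $k=\QQ$. By Theorem \ref{mainone} it suffices to find one fiber $E_t$ of positive rank with $t\in\QQ^*$. For an elliptic curve $E$ over $\QQ$, let $r_p(E)$ be the corank of its $p^\infty$-Selmer group. We quote two results.

\begin{theorem}[{OpenAI \cite[Theorem 1.1]{OA}}]\label{converse}
If $r_p(E)=1$ for some prime $p$, then $E(\QQ)$ has rank $1$.
\end{theorem}

\begin{theorem}[{Smith \cite[Theorem 1.1]{Smith}}]\label{smith}
For each $E$, the set of integers $d$ with $r_2(E^{(d)})\leq1$ has density one.
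\end{theorem}

For Theorem \ref{mainfour} we need Theorem \ref{converse} only for $p=3$ and $j(E)=0$, a case that is also treated in the earlier preprint \cite{Kriz} of Kriz.

\begin{proof}[Proof of Theorem \ref{mainthree}]
We may assume that $f$ and $g$ have integer coefficients. As $S$ is non-isotrivial, it has a nodal fiber, which is not $E_\infty$. So $4f^3+27g^2$ has a nonconstant factor in $\ZZ[t]$ that is coprime to $f$. Infinitely many primes divide a value of this factor. Hence we can successively choose nonzero integers $t_i$ and primes $p_i\geq5$ such that $E_{t_i}$ is an elliptic curve with multiplicative reduction at $p_i$, while $E_{t_j}$ has good reduction at $p_i$ for all $j<i$.

Let $V_i$ consist of $2$, $\infty$, and the bad primes of $E_{t_i}$. For $v\notin V_i$, the local root number $w_v(E_{t_i}^{(d)})$ equals the Hilbert symbol $(-1,d)_v$ (see \cite{Rohrlich}). By the product formula, the global root number is
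$$
W_i(d)=\prod_{v\in V_i}w_v\big(E_{t_i}^{(d)}\big)\,(-1,d)_v.
$$
It depends only on the classes of $d$ in $\QQ_v^*/\QQ_v^{*2}$ for $v\in V_i$. The factor at $p_i$ takes opposite values on the two classes of units, as one gives split and the other nonsplit reduction. Each of these classes has measure at least $\frac25$ in $\ZZ_{p_i}$, and $W_1,\ldots,W_{i-1}$ do not depend on the class at $p_i$. So the set of $d$ with $W_1(d)=\cdots=W_n(d)=1$ has density at most $(\frac35)^n$.

If $W_i(d)=-1$, then $r_2(E_{t_i}^{(d)})$ is odd by Monsky \cite{Monsky}. By Theorems \ref{smith} and \ref{converse}, the curve $E_{t_i}^{(d)}$ then has rank $1$, apart from a set of $d$ of density zero. This curve is the fiber of $S^{(d)}$ above $t_i$. We finish by applying Theorem \ref{mainone} and letting $n$ tend to infinity.
\end{proof}

We turn to the diagonal surfaces. For $m\neq0$, let $M_m$ be the curve $y^2=x^3+m$, and let $\phi\colon M_m\to M_{-27m}$ be the usual $3$-isogeny, with dual $\hat\phi$. For a place $v$, let $c_v(m)$ be the order of the cokernel of $\phi$ on $\QQ_v$-points divided by that of the kernel. It is a power of $3$ that depends only on the class of $m$ in $\QQ_v^*/\QQ_v^{*6}$. Set $c(m)=\prod_vc_v(m)$.

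For $p\geq5$ the number $c_p(m)$ is the ratio of the two Tamagawa numbers. Thus $c_p(m)=1$ if $p^2\nmid m$. If $p\equiv2\pmod3$ and $v_p(m)=2$, then both curves have type $IV$ and exactly one of $m$ and $-27m$ is a square in $\QQ_p$. So $c_p(m)=\frac13$ if $m$ is a square, and $c_p(m)=3$ otherwise.

\begin{theorem}[{Bhargava, Elkies, Shnidman \cite[Theorem 5]{BES}}]\label{bes}
Consider a nonempty set of integers $m$ that is defined by a sign, a congruence condition, and the condition $p^2\nmid m$ for all primes $p$ above some bound. Suppose $c(m)=3$ on this set. Then the average of $\#\Sel_{\hat\phi}(M_{-27m})$ over the set, ordered by $|m|$, equals $\frac43$. If neither curve has a rational point of order $3$, then $\#\Sel_\phi(M_m)=3\cdot\#\Sel_{\hat\phi}(M_{-27m})$.
\end{theorem}

Fix a sign $\sigma\in\{\pm1\}$. Let $\sU$ be the set of integers $m$ of sign $\sigma$ with $c(m)=3$, and let $\sR$ be the set of integers $m$ for which $M_m$ has positive rank. For almost all $m\in\Zhat$, in the sense of Haar measure, only finitely many $c_p(m)$ differ from $1$. We then set $c(m)=c_\infty(\sigma)\prod_pc_p(m)$, and we let $\widehat\sU\subset\Zhat$ be the set where $c(m)=3$.

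We approximate these sets as follows. Given $\delta>0$, choose $p_0\geq3$ and $r$ with $\sum_{p\leq p_0}p^{-r}+\sum_{p>p_0}p^{-2}<\delta$. Let $D_\delta\subset\Zhat$ be the set of elements that are divisible by $p^r$ for some $p\leq p_0$, or by $p^2$ for some $p>p_0$. It has measure less than $\delta$. For fixed $C$ and $X\to\infty$, it contains at most $\delta|I|+o(X)$ integers in any interval $I\subset[-CX,CX]$. Outside $D_\delta$, the value $c(m)$ is determined by the sign and by $m$ modulo $q_\delta=\prod_{p\leq p_0}p^{r+2}$. So there is a union $\sU_\delta$ of classes modulo $q_\delta$ that agrees with $\widehat\sU$ outside $D_\delta$, and hence with $\sU$ on the integers of sign $\sigma$ outside $D_\delta$.

\begin{lemma}\label{progressions}
Set $\omega=1_\sR-\frac56 1_\sU$, and fix $C$ and $q$. As $X\to\infty$, the sum of $\omega$ over any arithmetic progression of difference $q$ in $[-CX,CX]$ is at least $-o(X)$, uniformly in the progression.
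\end{lemma}
\begin{proof}
The intersection of $\sU\setminus D_\delta$ with a class modulo $q$ is a finite disjoint union of sets as in Theorem \ref{bes}. So the sum of $\#\Sel_{\hat\phi}(M_{-27m})-\frac43$ over the elements of $\sU\setminus D_\delta$ in the progression is $o(X)$. The order of this group is a power of $3$, so the group is trivial for at least $\frac56$ of those elements, up to an error $o(X)$.

Take such an $m$ for which neither $m$ nor $-3m$ is a square, which excludes $O(\sqrt X)$ values. Then neither curve has a rational point of order $3$. The exact sequence
$$
0\to\Sel_\phi(M_m)\to\Sel_3(M_m)\to\Sel_{\hat\phi}(M_{-27m})
$$
gives $\#\Sel_3(M_m)=3$. As the Cassels--Tate pairing is alternating, we get $r_3(M_m)=1$, so $m\in\sR$ by Theorem \ref{converse}. The sum of $\omega$ is therefore at least $-2\delta CX-o(X)$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{local}
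Let $\Phi(a,b)$ be the measure of the set of $t\in\Zhat$ with $at^6+b\in\widehat\sU$. Then $\Phi(a,b)>0$ for almost all $(a,b)\in\Zhat^2$. For each nonzero integer $a$, the same holds for almost all $b\in\Zhat$.
\end{lemma}
\begin{proof}
Call a prime $p\geq5$ flexible if $p\equiv2\pmod3$ and $-ab$ is a nonzero square modulo $p$. In both situations the Borel--Cantelli Lemma shows that almost surely infinitely many primes are flexible. By Fubini's Theorem we may also assume that $c(at^6+b)$ is defined for almost all $t$. Choose $n$ such that it equals $3^n$ with positive probability.

Modulo a flexible prime $p$, the polynomial $at^6+b$ has exactly two roots, both simple. So $c_p(at^6+b)=1$ with probability at least $1-2/p$, and by Hensel's Lemma each of the values $3$ and $\frac13$ has positive probability. Choose $|n-1|$ flexible primes, so large that the product of the factors $c_v$ at all other places still equals $3^n$ with positive probability. The factors at the chosen primes are independent of each other and of that product. With positive probability their product is $3^{1-n}$, which proves the lemma.
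\end{proof}

We treat the two statements of Theorem \ref{mainfour} together. Let $J$ be a large integer and let $X$ tend to infinity.
\begin{enumerate}
\item[(a)] In the first case, $\EE$ denotes the average over all $(A,B)$ with $1\leq\sigma A\leq X$ and $|B|\leq X$, and we set $H=J$.
\item[(b)] In the second case, $A$ is fixed and has sign $\sigma$, the symbol $\EE$ denotes the average over $|B|\leq X$, and we set $H=\lfloor JX^{1/6}\rfloor$.
\end{enumerate}
For a function $\nu$ on $\ZZ$ we define a function of $(A,B)$ by
$$
[\nu]=\frac1H\sum_{t=1}^H\nu(At^6+B).
$$
In both cases there is a constant $C$, independent of $X$, with $|At^6+B|\leq(C-1)X$ for all terms. Case (b) of the next lemma is the Fourier argument behind the theorem of Furstenberg and S\'ark\"ozy.

\begin{lemma}\label{smoothing}
We have $\limsup_{X\to\infty}\EE\max(0,-[\omega])\leq3J^{-1/2}$.
\end{lemma}
\begin{proof}
For a positive integer $q$ and a real number $0<\gamma\leq1/q$, set $\ell=\lfloor\gamma X\rfloor$ and
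$$
\omega_1(m)=\frac1\ell\sum_{j=1}^\ell\omega(m+jq),\qquad\omega_2=\omega-\omega_1.
$$
Lemma \ref{progressions} gives $[\omega_1]\geq-o(1)$ uniformly. So it suffices to find $q$ and $\gamma$, independent of $X$, with $\EE[\omega_2]^2\leq5/J$ for large $X$.

In case (a), let $q$ be the product of all $t^6-t'^6$ with $1\leq t'<t\leq J$. For $t\neq t'$, translating $(A,B)$ by $\frac{jq}{t^6-t'^6}(1,-t'^6)$ adds $jq$ to $At^6+B$ and fixes $At'^6+B$. For $j\leq\ell$ it moves the range of $(A,B)$ by $O_J(\gamma X)$. Averaging over $j$ gives
$$
\EE\,\omega_2(At^6+B)\,\omega_2(At'^6+B)=O_J(\gamma).
$$
As $|\omega_2|\leq2$, we get $\EE[\omega_2]^2\leq4/J+O_J(\gamma)$, and we take $\gamma$ small.

In case (b), we may replace $\omega$ by zero outside $[-CX,CX]$. Then the Fourier transform of $[\omega_2]$, as a function of $B$, is that of $\omega$ multiplied by $\mu_1(\theta)(1-\mu_2(\theta))$, where
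$$
\mu_1(\theta)=\frac1H\sum_{t=1}^H\exp(2\pi i\theta At^6),\qquad\mu_2(\theta)=\frac1\ell\sum_{j=1}^\ell\exp(2\pi i\theta jq).
$$
Set $\eta=(CJ)^{-1/2}$. By Weyl's inequality, in the form of \cite[\S 4]{GT}, there is an integer $n_0$, independent of $X$, with the following property: if $|\mu_1(\theta)|>\eta$, then $n\theta$ is within $n_0/X$ of an integer for some $1\leq n\leq n_0$. Take $q=n_0!$ and $\gamma=\eta/(2\pi qn_0)$. Then $|\mu_1(\theta)|>\eta$ implies $|1-\mu_2(\theta)|\leq\eta$, so the multiplier is bounded by $2\eta$ everywhere. Plancherel's Theorem gives $\EE[\omega_2]^2\leq4C\eta^2+o(1)=4/J+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfour}]
Let $\mathcal B$ be the set of pairs $(A,B)$ for which $At^6+B\notin\sR$ for all integers $t\geq1$. By Theorem \ref{mainone} it suffices to show that $\EE\,1_{\mathcal B}$ tends to zero, in both cases and for both signs. On $\mathcal B$ we have $[\omega]=-\frac56[1_\sU]$, so Lemma \ref{smoothing} gives
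$$
\limsup_{X\to\infty}\EE\,1_{\mathcal B}[1_\sU]\leq4J^{-1/2}.
$$
The number $At^6+B$ has sign $\sigma$ unless $|A|t^6\leq X$, which happens for a proportion $O(1/J)$ of the triples $(A,B,t)$. By summing over $B$ first, we see that it lies in $D_\delta$ for a proportion at most $\delta+o(1)$. Hence
$$
\EE\,\big|[1_\sU]-[1_{\sU_\delta}]\big|\leq\delta+O(1/J)+o(1).
$$
Define $\Phi_\delta$ like $\Phi$, with $\sU_\delta$ in place of $\widehat\sU$. It is periodic modulo $q_\delta$, and $[1_{\sU_\delta}]=\Phi_\delta+O(q_\delta/J)$. Neither $\mathcal B$ nor $\Phi_\delta$ depends on $J$, so letting $J$ tend to infinity yields
$$
\limsup_{X\to\infty}\EE\,1_{\mathcal B}\Phi_\delta\leq\delta.
$$
Let $\mu$ be the Haar probability measure on $\Zhat^2$ in case (a), and on $\{A\}\times\Zhat$ in case (b). Integrating over $b$ first gives $\int|\Phi-\Phi_\delta|\,d\mu\leq\delta$. For every $\eta>0$ we conclude
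$$
\limsup_{X\to\infty}\EE\,1_{\mathcal B}\leq\mu\{\Phi_\delta\leq\eta\}+\delta/\eta\leq\mu\{\Phi\leq2\eta\}+2\delta/\eta.
$$
Now let $\delta$ and then $\eta$ tend to zero. By Lemma \ref{local} the right-hand side tends to zero.
\end{proof}

\end{document}
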